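\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\langle T\rangle}

\begin{document}

\title{Phase transitions in optimal search times for arbitrary flight distributions: sharp bounds with and without resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campos and M\'endez minimized the Mean First Passage Time (MFPT) of a walker with constant speed $v_0$, exponential flights and resetting, and found a first-order transition on a ring [Phys. Rev. E 92, 062115 (2015)]. Here we optimize over all flight distributions. For a target at distance $x_0$ on the line, we prove that flights of fixed length $x_0$ maximize the Laplace transform of the first-passage time at every value of its argument. The least MFPT under Poissonian resetting is therefore $3.906\,x_0/v_0$, against $4.311\,x_0/v_0$ for exponential flights. On a ring of length $L$ with resets at the ends of flights, the least MFPT is $\min(2x_0,L/2)/v_0$, with a first-order transition exactly at $x_0/L=1/4$. Under Poissonian resetting, ballistic motion ceases to be optimal at this same point, and we prove that the optimal rate jumps at a strictly smaller value of $x_0/L$. Without resetting, the least MFPT is $[2\sqrt{x_0L}-O(x_0)]/v_0$, and a walk with two flight lengths comes within $x_0/v_0$ of it.
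\end{abstract}

\maketitle

A search with resetting is abandoned at random times and started again from its initial position. Such interruptions make the Mean First Passage Time (MFPT) of a diffusing particle finite, and there is a rate at which it is least \cite{evans11}. The best parameters need not depend smoothly on the geometry. First-order transitions occur, for instance, for L\'evy flights \cite{kusmierz14} and for diffusion on a ring \cite{julian26}.

For walkers of constant speed $v_0$ the problem was studied by Campos and M\'endez \cite{campos15}, who took exponential flight times and two resetting mechanisms. For a target at distance $x_0$ on the line, both mechanisms gave an optimal rate $0.768\,v_0/x_0$, which corresponds to an MFPT of $4.311\,x_0/v_0$. On a ring of length $L$ they found a first-order transition to ballistic motion at $x_0/L\approx0.1159$. They proposed that these values hold for all isotropic constant-speed walks with Markovian resetting. Later work treated velocity resetting for exponential flights \cite{evans18}, L\'evy walks \cite{zbik24}, and the best reset probability for a given jump distribution \cite{radice24}.

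The ring without resetting is the classical setting of nondestructive foraging, in which inverse-square L\'evy walks are favoured among power laws \cite{viswanathan99,buldyrev01}. Mixtures of exponential flights can do better \cite{multiscale15,ferreira21}. In Ref.~\cite{multiscale15} two exponential scales beat ballistic motion for $x_0/L<0.105$, and the optimum found there evaluates to $\sqrt{8x_0L}/v_0$ for large $L$. A numerical search showed no gain from a third scale, which led to the claim that two scales are enough.

In these works the flight distribution is fixed or ranges over a family with a few parameters. We remove this restriction and obtain four results.
\begin{enumerate}
\item On the line with Poissonian resetting, the least MFPT is $3.906\,x_0/v_0$. It is attained only by flights of length $x_0$ and the rate $0.568\,v_0/x_0$.
\item With resets at the ends of flights, the least MFPT is $\min(2x_0,L/2)/v_0$, and the optimal strategy jumps at $x_0/L=1/4$.
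\item Without resetting and for $L\ge4x_0$, the least MFPT lies between $[2\sqrt{x_0(L+2x_0)}-3x_0]/v_0$ and $[2\sqrt{x_0L}-2x_0]/v_0$.
\item On the ring with Poissonian resetting, ballistic motion is optimal if and only if $x_0/L\ge1/4$. The optimal rate has a first-order transition at a strictly smaller value of $x_0/L$.
\end{enumerate}
In particular, the values found in Ref.~\cite{campos15} are not universal. All decimals below are evaluations of explicit formulas.

\section{First-passage properties of walks with arbitrary flights}

We use units with $x_0=v_0=1$. The walker starts at $0$ and finds a target as soon as it touches it. On the line the target is at $-1$. A ring of length $L\ge2$ is equivalent to two targets, at $-1$ and $\ell=L-1$. Each flight goes left or right with probability $1/2$ and lasts a time $U\in(0,\infty]$. All these choices are independent, and the law of $U$ is arbitrary. On the ring, any flight with $U\ge L$ acts as an infinite one.

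A reset returns the walker to $0$ and starts a new flight. As in Ref.~\cite{campos15}, resetting is either \textit{subordinated to motion}, occurring with probability $r$ at the end of each flight, or \textit{independent of motion}, occurring at a Poisson rate $\omega$. Let $\tau$ be the first-passage time without resetting and $D$ the time of the first reset. The standard renewal argument \cite{pal17} gives
\begin{equation}
\T=\frac{\E[\min(\tau,D)]}{\Prob(\tau\le D)} .
\label{renewal}
\end{equation}
For Poissonian resetting this becomes
\begin{equation}
\T=\frac1\omega\left(\frac1{g(\omega)}-1\right),\qquad g(\omega)=\E\,e^{-\omega\tau},
\label{poisson}
\end{equation}
so we need upper bounds on $g$. We write $z=e^{-\omega}$ and $\kappa=1-z^2$ throughout.

\subsection{Any resetting mechanism}
\label{mirror}

An excursion between resets and its mirror image have the same law and the same duration $D$. Consider such a pair, and add up their two costs $\min(\tau,D)$.

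If exactly one of them finds a target, then $D\ge1$ and the total cost is at least $2$. Suppose that both do. At the first time they are at distance $1$ from the start, one is at $-1$ and the other at $+1$. The latter needs a further time of at least $\min(2,L-2)$, so the total cost is at least $\min(4,L)$.

In both cases the cost per success is at least $\min(2,L/2)$. Excursions with $D<1$ always fail, so Eq.~(\ref{renewal}) gives
\begin{equation}
\T\ge\min(2,L/2)+\E[D;\,D<1].
\label{universal}
\end{equation}
This includes the line ($L=\infty$) and the absence of resetting ($D=\infty$).

\subsection{Poissonian resetting on the line}

By symmetry we may put the target at $+1$. Assume first that $U<\infty$. Let $S_n$ and $t_n$ be the position and time at the end of flight $n$, and let $N$ be the first $n$ with $S_n>0$. Define the discounted step and ladder-height measures
\[
K(dx)=e^{-\omega|x|}\,\Prob(S_1\in dx),\qquad H(du)=\E[e^{-\omega t_N};\,S_N\in du].
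\]
Since $K$ is symmetric with mass less than one, the Wiener--Hopf factorization \cite[Secs.~XII.1 and XII.3]{feller} reads
\begin{equation}
\delta_0-K=(1-\zeta)\,(\delta_0-H)*(\delta_0-\check H).
\label{wh}
\end{equation}
Here $\check H$ is the reflection of $H$, and $\zeta\in[0,1)$ accounts for ties. Fluctuation identities with time coupled to displacement have been used for L\'evy walks before \cite{artuso14}. We will use Eq.~(\ref{wh}) to obtain a sum rule.

The measure $Q(du)=e^{\omega u}H(du)$ has mass $q<1$, because $t_N\ge S_N$ and equality fails if the first flight goes left. Put $B(t)=Q[t,\infty)/(1-q)$. Integrate $e^{\omega|x|}$ against both sides of Eq.~(\ref{wh}). The left side gives $1-1=0$. Since $|u-u'|=u+u'-2\min(u,u')$, the right side gives $1-\zeta$ times
\[
1-2q+\iint e^{-2\omega\min(u,u')}Q(du)Q(du')=(1-q)^2-\int_0^\infty2\omega e^{-2\omega t}\,Q[t,\infty)^2\,dt .
\]
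Hence, for every flight law,
\begin{equation}
\int_0^\infty2\omega e^{-2\omega t}B(t)^2\,dt=1 .
\label{sumrule}
\end{equation}

Let $\tau_x$ be the passage time to $x>0$. The level is reached during the first flight $n$ with $S_n\ge x$, which ends at a ladder epoch, and $\tau_x-x=t_n-S_n$. Decompose the path at its ladder epochs. If $M$ has the law $(1-q)\sum_{n\ge0}Q^{*n}$, we obtain
\begin{equation}
e^{\omega x}\,\E\,e^{-\omega\tau_x}=\int_{[0,x)}\Prob(M\in dy)\,B(x-y)=\Prob(M\ge x).
\label{ladder}
\end{equation}
For $0<x<1$ this is at least $P_1=\Prob(M\ge1)=g/z$. Multiply by $2\omega e^{-2\omega x}$, integrate over $(0,1)$, and use $e^{-2\omega x}\le e^{-2\omega(x-y)}$. The Cauchy--Schwarz inequality and Eq.~(\ref{sumrule}) give
\begin{equation}
\kappa P_1\le(1-P_1)\int_0^12\omega e^{-2\omega t}B(t)\,dt\le(1-P_1)\sqrt{\kappa(1-\epsilon)},
\qquad \epsilon=\frac14\int_1^\infty2\omega e^{-2\omega t}\,\Prob(U\ge t)^2dt .
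\label{cs}
\end{equation}
We used $B(t)\ge\Prob(U\ge t)/2$, which is the contribution of the first flight. Replacing $U$ by $\min(U,n)$ changes $g$ by at most $e^{-\omega n}$, so the inequality between the outer terms also holds when infinite flights are allowed. We conclude that
\begin{equation}
\boxed{\;g(\omega)\le g_\infty(\omega)=\frac{z}{1+\sqrt{1-z^2}}=\frac1{e^\omega+\sqrt{e^{2\omega}-1}}\;}
\label{line}
\end{equation}
for every flight law and every $\omega>0$.

The right side is the classical first-passage generating function of the simple random walk, so $U\equiv1$ gives equality. Conversely, equality requires $\epsilon=0$, that is, $U\le1$. It also requires $\Prob(M\ge x)=P_1$ for almost every $x\in(0,1)$. Then $Q$ has no mass in $(0,1)$, and so $U\ge1$. Thus equality holds only for $U\equiv1$.

\subsection{Poissonian resetting on the ring}

It is enough to bound $g$ when $U$ has a smooth density $\varphi$ with compact support in $(0,\infty)$. Indeed, truncation and the addition of small smooth noise give such variables $U_n\to U$ almost surely, and the paths converge locally uniformly. For $a>1$, the walk with flights $aU$ has passed strictly beyond a target by time $a\tau$. The walks with flights $aU_n$ therefore satisfy $\liminf_ng_n(\omega)\ge g(a\omega)$, and we can let $a\to1$.

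Let $K(x)=\frac12e^{-\omega|x|}\varphi(|x|)$ and $k(x)=\frac12e^{-\omega x}\Prob(U>x)$, so that $k'+\omega k=-K$ for $x>0$. On $[0,\ell]$ define
\[
(Au)(x)=u(x)-\int_0^\ell K(x-y)u(y)\,dy .
\]
The operator $A$ is symmetric and positive definite, since $\int K<1$. Put $\rho_c=A^{-1}K$ and $\rho(dy)=\delta_0(dy)+\rho_c(y)dy$. This is the discounted distribution of the starting points of flights, for a walker started at $0$ and killed on leaving $[0,\ell]$. Let $\check\rho$ be its image under $y\mapsto\ell-y$. Brackets will denote integration over $[0,\ell]$. If $Au=v$, the symmetry of $A$ gives
\begin{equation}
u(0)=\langle\rho,v\rangle,\qquad u(\ell)=\langle\check\rho,v\rangle .
\label{ends}
\end{equation}

\textit{Record minima.} For a walker started at $0$, let $\alpha_s$ be the discounted probability of leaving $[0,s]$ through $0$, and $\beta_s$ that of leaving through $s$. The discount is evaluated at the instant of crossing. In particular, $\alpha_\ell=\langle\rho,k\rangle$ and $\beta_\ell=\langle\check\rho,k\rangle$.

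Return to the search, and split $g=g_-+g_+$ according to the target found. Let $V(dy)$ be the discounted number of record minima of $S_n$ at depth $y\in[0,1)$ before the search ends, counting the start. Decomposition at the last record gives $g_+=\int V(dy)\,\beta_{\ell+y}$.

To a record at time $t$ and depth $y$, attach the weight $e^{-\omega(t-y)}$. The expected weight of the next record is $\alpha_{\ell+y}$ times this, if we count zero when $\ell$ is reached first. A record beyond $-1$ has weight $e^{-\omega(\tau-1)}$. Summing the expected losses of weight gives $1-g_-/z=\int V(dy)\,e^{\omega y}(1-\alpha_{\ell+y})$. Hence
\[
g\le z-\int V(dy)\,[z(1-\alpha_{\ell+y})-\beta_{\ell+y}].
\]
The bracket equals $z(1-\alpha_s-\beta_s)-(1-z)\beta_s$ at $s=\ell+y$. It is nondecreasing in $s$, because $\alpha_s+\beta_s$ and $\beta_s$ are nonincreasing. It is nonnegative at $s=\ell$, because $\beta_\ell\le z^\ell(1-\alpha_\ell)$ and $\ell\ge1$.

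Reading backwards the flights that lead to a record at depth $y$ gives a path from $0$ to $y$ inside $(0,\ell+y)$ with the same weight. Therefore $V\ge\rho$ on $[0,1)$, and
\begin{equation}
g\le z-\rho[0,1]\,\big[z(1-\alpha_\ell)-\beta_\ell\big].
\label{records}
\end{equation}

\textit{Two quadratic identities.} For $u\in C^1[0,\ell]$, integration by parts gives
\begin{equation}
(Au)'=Au'-u(0)K(x)+u(\ell)K(\ell-x).
\label{commute}
\end{equation}
Put $v=Au$ and pair Eq.~(\ref{commute}) with $u$. Use $\langle K,u\rangle=u(0)-v(0)$, its analogue at $\ell$, and one more integration by parts. The result is
\begin{equation}
2\langle v',u\rangle=u(\ell)^2-u(0)^2 .
\label{quad}
\end{equation}
Apply this to the translates $v_s(x)=v(x+s)$ of a smooth compactly supported function. By Eq.~(\ref{ends}), the derivative of $\langle v_s,A^{-1}v_s\rangle$ with respect to $s$ is $\langle\check\rho,v_s\rangle^2-\langle\rho,v_s\rangle^2$. This is a form of the Gohberg--Semencul formula \cite{gohberg72}. Integration over $s$ gives
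\begin{equation}
\langle v,A^{-1}v\rangle\le\int_0^\infty\langle\rho,v_s\rangle^2\,ds ,
\label{gs}
\end{equation}
which extends by density to all $v\in L^2(0,\infty)$.

Now choose $\sigma$ so that $\sigma e^{\omega y}\rho(dy)$ is the law of a random variable $Y$. Put $\eta=\E\,e^{-2\omega Y}$ and $f(x)=e^{-\omega x}\Prob(Y>x)$. Then $f(0)=1-\sigma$, $f(\ell)=0$ and $f'+\omega f=-\sigma\rho_c$. Equation~(\ref{commute}) gives $(Af)'+\omega Af=-K$. Thus, for some constant $p$,
\[
Af=k-\tfrac12\sigma^2p\,e^{-\omega x}.
\]
Inserting this in Eq.~(\ref{ends}) yields
\begin{equation}
1-\alpha_\ell=\sigma(1-p\eta/2),\qquad\beta_\ell=\sigma pz^\ell/2 .
\label{ab}
\end{equation}
In particular $p\ge0$. Next take $u=f$ in Eq.~(\ref{quad}). We have $v'=-\omega v-K$ and $\langle K,f\rangle=\frac12-\sigma+\frac12\sigma^2p$, so
\begin{equation}
2\omega\langle f,Af\rangle=\sigma^2(1-p).
\label{energy}
\end{equation}

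Define
\[
J(x)=\E[e^{-2\omega Y};\,Y\le x],\qquad j=J(1)\in(0,1],\qquad w=1-j,\qquad\gamma=z^{L-2}.
\]
Since $\sigma\rho[0,1]=\E[e^{-\omega Y};Y\le1]\ge j$, Eqs.~(\ref{records}) and (\ref{ab}) give
\begin{equation}
\boxed{\;g\le z\left[w+\tfrac12\,j\,p\,(\eta+\gamma)\right]\;}
\label{ring}
\end{equation}
It remains to bound $p$ and $\eta$ in terms of $j$.

\textit{Test functions.} Positivity of $A$ implies $\langle f,Af\rangle\ge2\langle v,f\rangle-\langle v,A^{-1}v\rangle$. Take $v=\sigma^2e^{-\omega x}\chi(x)$. By Eqs.~(\ref{gs}) and (\ref{energy}),
\begin{equation}
1-p\ge\int_0^\infty2\omega e^{-2\omega x}\Big\{2\chi(x)\Prob(Y>x)-\big(\E[\chi(x+Y)e^{-2\omega Y}]\big)^2\Big\}dx .
\label{test}
\end{equation}
We choose $\chi=a$ on $(0,1)$, $\chi=-b$ on $(1,2)$ and $\chi=0$ elsewhere, with $a\ge0$ and $0\le b\le\kappa$. The linear terms follow from
\[
\int_0^s2\omega e^{-2\omega x}\Prob(Y>x)\,dx=1-e^{-2\omega s}-\int_0^s2\omega e^{-2\omega(s-x)}J(x)\,dx
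\]
at $s=1$ and $s=2$. The left side is at most $1-\eta$.

Write $J_1=J(x)$ and $J_2=J(1+x)$. Let a bar denote the average over $x\in(0,1)$ with density $2\omega e^{-2\omega(1-x)}/\kappa$. We obtain
\begin{align*}
(1-\eta)/\kappa&\ge\overline{1+z^2-z^2J_1-J_2},\\
(1-p)/\kappa&\ge\overline{2a(1-J_1)-2b(z^2+\kappa J_1-J_2)-[(a+b)J_1-bJ_2]^2-z^2b^2J_1^2}.
\end{align*}
Both integrands are nonincreasing in $J_1\in[0,1]$. For the second, the derivative is at most $-2a-2b\kappa+2(a+b)b\le0$. We may thus replace $J_1$ by its upper bound $j$.

Moreover $0\le J_2-j\le z^2\Prob(Y>1)\le z^2w$. We can therefore write $J_2=j+z^2w(1-\vartheta(x))$ with $0\le\vartheta\le1$. Put $h=w/j$ and choose $aj=h+z^2bw$. The second integrand becomes
\[
2h^2+2z^2bwh-2z^2bw\vartheta-(h+z^2bw\vartheta)^2-z^2b^2j^2 .
\]
Using $\vartheta^2\le\vartheta$ and setting $\theta=\bar\vartheta\in[0,1]$, we arrive at
\begin{align}
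\eta&\le1-\kappa w(1+z^2\theta),\label{eta}\\
0\le p&\le1-\kappa\left[h^2+z^2b(2wh-bj^2)-\theta z^2bw(2+2h+z^2bw)\right].\label{p}
\end{align}
These constraints hold for every $b\in[0,\kappa]$ and do not involve $L$.

\section{Optimal search times in infinite domains}

Equations (\ref{poisson}) and (\ref{line}) show that, at each resetting rate, the unique best flight law is $U\equiv1$. Its MFPT is $F(\omega)/\omega$, where $F(\omega)=e^\omega+\sqrt{e^{2\omega}-1}-1$.

This function has a single minimum. With $E=e^{2\omega}$, the sign of $F''$ is that of $(E-1)^{3/2}+\sqrt E\,(E-2)$, which increases with $E$ and changes sign once. Since $(\omega F'-F)'=\omega F''$, the function $\omega F'-F$ starts from $0$, decreases, and then increases to infinity. It thus has one positive zero, which gives
\begin{equation}
\omega_\infty\approx0.568,\qquad T_\infty=\min_{\omega>0}\frac{e^\omega+\sqrt{e^{2\omega}-1}-1}{\omega}\approx3.9063 .
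\label{tinf}
\end{equation}
This is result 1. If each reset is followed by a delay of mean $t_d$, the MFPT is multiplied by $1+\omega t_d$, because the mean number of resets is $\omega\T$. The law $U\equiv1$ therefore remains optimal for every delay.

For subordinated resetting, Eq.~(\ref{universal}) gives $\T\ge2$, and this is attained by $U\equiv1$ and $r=1$. The two mechanisms have the same optimum for exponential flights, but their true optima differ by almost a factor of two.

\section{Optimal search times in finite domains}

\subsection{Resetting subordinated to motion}

Ballistic motion ($U=\infty$) has $\T=L/2$. For $L>2$, the strategy $U\equiv1$, $r=1$ has $\T=2$. Together with Eq.~(\ref{universal}), this gives
\begin{equation}
\min_{U,\,r}\T=\min(2,L/2).
\label{sub}
\end{equation}

The cases of equality in Sec.~\ref{mirror} identify the minimizers. For $L<4$, almost every excursion must run straight for a time $L-1$. A shorter flight is followed with positive probability by a reversal or a reset, so $U\ge L-1$.

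For $L>4$, almost every excursion must run straight for a time $1$ and then stop or reverse. If $r<1$, arbitrarily long straight runs have positive probability. Hence $r=1$, and then $U\equiv1$.

The optimal flight length therefore jumps from at least $3x_0$ to $x_0$, and the optimal MFPT has a kink, at
\[
(x_0/L)_{\rm cr}=1/4 .
\]
This is result 2. By Eq.~(\ref{universal}), no other resetting mechanism improves on Eq.~(\ref{sub}).

\subsection{Walks without resetting}

For the lower bound, take $b=0$ in Eq.~(\ref{p}) and use $\eta\le1$ in Eq.~(\ref{ring}). With $c_1=\kappa(1+\gamma)$ and $c_2=1-\gamma$,
\[
1-g\ge1-z+\frac z2\left[c_1\frac{(1-j)^2}j+c_2j\right]\ge1-z+z\left[\sqrt{c_1(c_1+c_2)}-c_1\right].
\]
The last expression does not depend on the flight law. We have $\E\tau\ge(1-g)/\omega$, while $c_1/\omega\to4$ and $c_2/\omega\to L-2$ as $\omega\to0$. Hence $\E\tau\ge2\sqrt{L+2}-3$.

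For the upper bound, we combine a short scale with a ballistic one, as in Ref.~\cite{multiscale15}, but give the short flights a fixed length. Let $U=1$ with probability $P=2u/(1+u^2)$ and $U=\infty$ otherwise, where $0\le u<1$. Let $n$ be the distance from the near target. The nonnegative function
\[
\Psi(n)=\left[\frac L2+\frac{2u}{(1-u)^2}\right](1-u^n),\qquad\Psi(0)=0,
\]
satisfies, for $n\ge1$,
\[
\Psi(n)=(1-P)\frac L2+P\left[1+\frac{\Psi(n-1)+\Psi(n+1)}2\right].
\]
An infinite flight takes a mean time $L/2$ from any point, and a short flight that meets the far target only ends the search sooner. Thus $\Psi$ is a supersolution of the backward equation, and $\E\tau\le\Psi(1)=L(1-u)/2+2u/(1-u)$. For $L\ge4$ we may choose $u=1-2/\sqrt L$, which gives result 3:
\begin{equation}
\boxed{\;2\sqrt{L+2}-3\le\inf_U\E\tau\le2\sqrt L-2\;}
\label{free}
\end{equation}
The two sides differ by less than $1$. For $L>4$ the right side is below $L/2$ by $(\sqrt L-2)^2/2$.

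\subsection{Resetting independent of motion}

Let $T^*(L)$ be the infimum of $\T$ over all flight laws and all $\omega\ge0$. We call a rate \textit{optimal} if it is a limit of the rates of strategies whose MFPT tends to $T^*(L)$. A second target can only help, so
\begin{equation}
T^*(L)\le\min\big(2\sqrt L-2,\;T_\infty\big)\qquad(L\ge4).
\label{upper}
\end{equation}
Since $g\le z$, we have $\T\ge(e^\omega-1)/\omega$. Optimal rates therefore exist and are less than $3$.

For $L\le4$, Eq.~(\ref{universal}) shows that ballistic motion is optimal. Its last term shows that $0$ is the only optimal rate. For $L>4$, Eq.~(\ref{upper}) shows that ballistic motion is not optimal. For $L\ge10$ resetting is indispensable, because $2\sqrt{12}-3>3.92>T_\infty$.

For large $L$ we use $g\le g_\infty+z^{L-1}$. The function $(1-g)/\omega$ is nonincreasing and bounds $\T$ from below. As $20[1-g_\infty(1/20)]>5$, rates $\omega\le1/20$ give $\T>5$ once $L$ is large. On $[1/20,3]$ the resulting lower bound on $\T$ converges uniformly to $F(\omega)/\omega$. Hence $T^*(L)\to T_\infty$, and all optimal rates tend to $\omega_\infty$.

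We now show that the optimal rate cannot pass continuously from $0$ to $\omega_\infty$, because
\[
\omega_1=\tfrac12\ln\tfrac43\approx0.14384
\]
is never optimal. At this rate $z^2=3/4$ and $\kappa=1/4$. Let $\Phi(\gamma)$ be the bracket in Eq.~(\ref{ring}), regarded as an increasing affine function of $\gamma$ at fixed $j$, $p$ and $\eta$. Equations (\ref{eta}) and (\ref{p}) with $b=0$ give
\[
\Phi(\gamma)\le C(j)=w+\frac j2\Big(1-\frac{h^2}4\Big)\Big(1+\gamma-\frac w4\Big)
=\frac{31}{32}+\frac d4-\frac{15-6d}{16}\,j+\frac3{32}\,j^2-\frac d{8j},
\]
where $d=\gamma+3/4$. The function $C$ is concave on $(0,1]$. For $\gamma=3/4$ we have $C'(1)=0$, so $\Phi(3/4)\le C(1)=7/8$.

For $\gamma=0.38$ we have
\[
C(1/2)<0.7354,\quad C(2/3)<0.7386,\quad C(0.592)=0.74137,\quad0<C'(0.592)<0.0003 .
\]
By concavity, $C<0.7386$ outside $[1/2,2/3]$ and $C<0.7414$ inside.

Inside this interval $1/3\le w\le1/2$ and $h\le1$, and we take $b=1/8$. The constraints become $p\le p_0+\theta\Delta$ and $\eta+0.38\le\nu-3w\theta/16$, with
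\[
p_0=1-\frac{h^2}4-\frac3{128}\Big(2wh-\frac{j^2}8\Big),\qquad
\Delta=\frac{3w}{128}\Big(2+2h+\frac{3w}{32}\Big),\qquad \nu=1.38-\frac w4 .
\]
Here $p_0>0.72$ and $1.255\le\nu<1.3$. Thus $\Delta\nu<5.3\,(3w/128)<3wp_0/16$, which implies $p(\eta+0.38)\le p_0\nu$. It follows that
\[
\Phi(0.38)\le C(j)-\frac{3\nu}{256}\Big(2w^2-\frac{j^3}8\Big)<0.7414-\frac{3\times1.255}{256}\cdot\frac5{27}<0.7387 .
\]
So $\Phi(0.38)<0.7387$ for every $j$.

Let $L_0\approx8.727$ be the length at which $\gamma=0.38$. The value $\gamma=3/4$ corresponds to $L=4$. Linear interpolation in $\gamma$ shows that, for $4\le L\le L_0$ and every flight law,
\[
\T\ge T_1(L)=\frac1{\omega_1}\left[\frac{2/\sqrt3}{0.5981+0.37\,e^{-\omega_1(L-2)}}-1\right].
\]
This logistic function is concave for $L\ge4$, and
\[
T_1(4)>2.21,\qquad T_1(6)>3.004,\qquad T_1(L_0)>3.914 .
\]
It therefore exceeds $L/2$ on $[4,6]$ and $L/3+1$ on $[6,L_0]$. Both of these lines are tangents to $2\sqrt L-2$ and lie above it. For $L\ge L_0$, the monotonicity of $\Phi$ gives $\T>3.914>T_\infty$. By Eq.~(\ref{upper}),
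\begin{equation}
\inf_U\T\big|_{\omega=\omega_1}>T^*(L)\qquad\text{for all }L\ge4 .
\label{barrier}
\end{equation}
The bound $|g'(\omega)|\le1/(e\omega)$ is uniform in the flight law. Hence $\inf_U\T$ is continuous at $\omega_1$, and $\omega_1$ is not optimal for any $L$.

Finally, compare two rings $L$ and $L'$, and put $a=\max[1,(L-1)/(L'-1)]$. If the strategy $(\omega,U)$ has MFPT $T$ on $L'$, then the dilated strategy $(\omega/a,aU)$ has MFPT at most $aT$ on $L$. So $T^*$ is continuous, and limits of optimal rates along $L'\to L$ are optimal at $L$.

Consider the set of $L\ge4$ with an optimal rate below $\omega_1$, and the set with an optimal rate above $\omega_1$. Both are closed, and together they cover $[4,\infty)$. The first contains $4$ and the second contains all large $L$, so they meet at some $L_c$. Moreover $L_c>4$, since only the rate $0$ is optimal at $L=4$.

At $L_c$ two optimal rates coexist on opposite sides of $\omega_1$, and no choice of optimal rates is continuous on $[4,\infty)$. This is a first-order transition, and it completes result 4.

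\section{Discussion: resetting compared with two-scale walks}

The first-order transition of Ref.~\cite{campos15} survives optimization over all flight distributions, for both resetting mechanisms. Its position and its relation to ballistic motion change. The ballistic phase always ends at $x_0/L=1/4$, more than twice the values $0.1159$ and $0.105$ obtained from exponential flights. For subordinated resetting, the jump occurs at that point. For Poissonian resetting, a walk with two flight lengths beats ballistic motion as soon as $x_0/L<1/4$, while the jump in the rate comes later.

Equation (\ref{free}) proves a quantitative version of the two-scale claim of Ref.~\cite{multiscale15}. No further scales or power-law tails can save more than a time $x_0/v_0$ over the two-length walk. Fixing the length of the short flights gains a factor $\sqrt2$ over exponential ones for large $L$. The same equation limits the analogy between resetting and a second movement scale. With resetting the optimal MFPT stays below $3.907\,x_0/v_0$ as $L\to\infty$, whereas without it every flight distribution needs a time of at least $[2\sqrt{x_0L}-3x_0]/v_0$.

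Two questions remain open. We have not found the exact minimizer on the ring for $L>4x_0$, either without resetting or with Poissonian resetting. We have also not located $L_c$ or shown that the jump is unique. The two upper bounds in Eq.~(\ref{upper}) cross at $x_0/L\approx0.115$. We conjecture that there is a single jump near this value, and that the optimal rate vanishes for all larger $x_0/L$.

\end{document}
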